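# A short proof of Kato's perturbation theorem and of the equivalence of the two honesty theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arlotti, Lods and Mokhtar-Kharroubi developed two honesty theories for perturbed substochastic semigroups on abstract state spaces, one based on resolvents and one on the Dyson–Phillips series, and proved them equivalent. We give a short proof of this equivalence, of both sets of honesty criteria, and of the underlying generation theorem, under the original hypotheses. The Dyson–Phillips terms are obtained as entries of a semigroup with a finite bidiagonal generator. After one coordinate is added to the space, the two honesty functionals become two formulas for the same entry of a generator.

## 1. The theorem

An *abstract state space* is a real Banach space $X$ ordered by a closed cone $X_+$ such that $X=X_+-X_+$ and $\|u+v\|=\|u\|+\|v\|$ for $u,v\in X_+$. The *mass*
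$$\Psi(u_1-u_2)=\|u_1\|-\|u_2\|\qquad(u_1,u_2\in X_+)$$
is a well-defined linear functional of norm at most $1$. A $C_0$-semigroup is *substochastic* if its operators are positive and do not increase the norm on $X_+$. For an operator $L$ we write $D(L)_+$ for the positive elements of its domain.

Throughout we assume:

**(H)** $A$ generates a substochastic semigroup $U$ on an abstract state space $X$, the map $B:D(A)\to X$ is linear, and, with
$$a(v):=-\Psi((A+B)v)\qquad(v\in D(A)),$$
we have $Bv\ge0$ and $a(v)\ge0$ for all $v\in D(A)_+$.

For $\lambda>0$ put $R_\lambda=(\lambda-A)^{-1}$ and $J_\lambda=BR_\lambda$. We often omit the subscript. We state the main result of [1] in three parts.

**Theorem A (generation).** *There is a unique sequence of strongly continuous families $(V_n(t))_{t\ge0}$ of bounded operators such that*
$$V_0=U,\qquad V_{n+1}(t)v=\int_0^tV_n(t-s)BU(s)v\,ds\quad(v\in D(A)).\tag{1}$$
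*These operators are positive, and $S_n(t)u:=\int_0^tV_n(s)u\,ds$ lies in $D(A)$ for every $u\in X$. An extension $G$ of $A+B$ generates a substochastic semigroup $V$, and*
$$V(t)=\sum_{n\ge0}V_n(t),\qquad Q_\lambda:=(\lambda-G)^{-1}=\sum_{n\ge0}R_\lambda J_\lambda^n\quad(\lambda>0),\tag{2}$$
*both series converging strongly. Duhamel's formula*
$$V(t)v=U(t)v+\int_0^tV(t-s)BU(s)v\,ds$$
*holds for $v\in D(A)$. Every positive $C_0$-semigroup $W$ whose generator extends $A+B$ satisfies $W(t)\ge V(t)$ for all $t\ge0$.*

Put $S(t)u=\int_0^tV(s)u\,ds$ for $u\in X$, and $a_0(v)=-\Psi(Gv)$ for $v\in D(G)$. The two honesty theories rest on the following functionals on $D(G)$:
$$\bar a_\lambda(Q_\lambda u):=\sum_{n\ge0}a(R_\lambda J_\lambda^nu)\qquad(u\in X),\tag{3}$$
$$\hat a(v):=\lim_{t\downarrow0}\frac1t\sum_{n\ge0}a(S_n(t)v)\qquad(v\in D(G)).\tag{4}$$

**Theorem B (the functionals coincide).** *The series and the limit in (3) and (4) exist, and $\hat a=\bar a_\lambda$ for every $\lambda>0$. This common functional $\ell$ extends $a$, and*
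$$\ell(S(t)u)=\sum_{n\ge0}a(S_n(t)u)\qquad(u\in X,\ t\ge0).\tag{5}$$
*Moreover $0\le\ell\le a_0$ on $D(G)_+$, and $|\ell(v)|\le M\|v-Gv\|$ on $D(G)$, where $M$ is the constant in (F1) below.*

For $u\in X_+$ define
$$d_u(t)=\|u\|-\|V(t)u\|-\ell(S(t)u).$$
In [1] the trajectory of $u$ is called *honest* if $d_u\equiv0$ with $\bar a_\lambda$ in place of $\ell$, and *mild honest* if this holds with $\hat a$. By Theorem B the two notions agree.

Put $\delta=a_0-\ell$. Let $K\subset G$ be the closure of $A+B$.

**Theorem C (honesty criteria).** *Let $u\in X_+$ and $\lambda>0$. Then*
$$d_u(t)=\lim_n\|BS_n(t)u\|,\qquad \delta(Q_\lambda u)=\lim_n\|J_\lambda^nu\|=\lambda\int_0^\infty e^{-\lambda t}d_u(t)\,dt,\tag{6}$$
*and the following are equivalent:*

- (i) *the trajectory of $u$ is honest;*
- (ii) $\delta(Q_\lambda u)=0$;
- (iii) $\|J_\lambda^nu\|\to0$;
- (iv) *$\{J_\lambda^nu\}_n$ is relatively weakly compact;*
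- (v) $Q_\lambda u\in D(K)$;
- (vi) *$\|BS_n(t)u\|\to0$ for every $t>0$;*
- (vii) *$\{BS_n(t)u\}_n$ is relatively weakly compact for every $t>0$;*
- (viii) *$S(t)u\in D(K)$ for every $t>0$.*

*All trajectories are honest if and only if $\ell=a_0$, and if and only if $G=K$.*

## 2. Earlier proofs and what is new

The generation theorem is due to Kato [10], in $\ell^1$ and AL-spaces. Davies [7] adapted it to trace class operators. Voigt [15] and Thieme and Voigt [13] proved it through Miyadera perturbations, the latter in abstract state spaces. The resolvent theory of honesty in $L^1$ is developed by Banasiak and Arlotti [5] and by Mokhtar-Kharroubi and Voigt [12]. Mokhtar-Kharroubi [11] treats trace class operators.

In the present generality, Theorems A–C are due to Arlotti, Lods and Mokhtar-Kharroubi [1]. In the numbering of the arXiv version:

- Theorem A contains their Theorems 2.1 and 2.3.
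- Theorem B contains their Theorem 4.9 and Propositions 3.1, 4.5 and 4.6.
- Theorem C contains their Theorems 3.5, 3.11 and 4.8 and Corollary 3.6.

Theirs is the simplest earlier proof of the whole result that I know. Wong [16] gives further criteria, but quotes from [1] the generation theorem, the independence of $\lambda$ and the resolvent criteria. The non-autonomous theory [2] sums the Dyson–Phillips series directly, under an additional domain hypothesis. It proves the properties of the terms by induction and builds its honesty theory on [1]. The paper [3] adapts the method of [1] to boundary perturbations.

**What is new here is the proof.** It makes three simplifications.

1. **Generation.** In [1], $V$ is the limit as $r\uparrow1$ of the semigroups generated by $A+rB$. The $V_n$ are then constructed separately by extension from $D(A)$, and their domain properties are proved by inductions with difference quotients. Here the Hille–Yosida theorem, applied to a bidiagonal matrix, gives the $V_n$ and the identities we need for them.

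2. **The functionals.** This is the main simplification. In [1], the existence of the limit (4) needs a triple monotone limit and a Cauchy estimate. The identity $\hat a=a$ on $D(A)$ needs a small-time estimate of $BV_n(t)v$ that is uniform in $n$. A third argument gives $\hat a=\bar a_\lambda$. Here all three statements are read off from one generator on $X\times\mathbb R$, and neither estimate is needed.

3. **The criteria.** In [1] the two lists are proved separately, the first using a description of $D(K)$ from [5]. Here one lemma gives both.

The devices themselves have precedents. Block triangular exponentials are a familiar way to compute iterated integrals of matrices (Van Loan [14]). Summing over the number of jumps goes back to Feller [9], and adding a cemetery state is classical for Markov processes. The strong continuity estimate in Section 4 is Kato's, and the weak closure argument in Lemma 2 is from [1]. No perturbation theorem and no result of honesty theory is assumed below.

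## 3. Standard facts

We use the following textbook results.

**(F1)** There is $M$ such that every $u\in X$ can be written $u=u_1-u_2$ with $u_i\in X_+$ and $\|u_i\|\le M\|u\|$. This holds for every closed generating cone [6, §1.1]. Hence a linear operator on $X$ that does not increase the norm on $X_+$ has norm at most $2M$.

**(F2)** Let $L$ generate a $C_0$-semigroup $T$. Then $\int_0^tT(s)y\,ds\in D(L)$ and
$$T(t)y-y=L\int_0^tT(s)y\,ds.$$
The Laplace transform of $T$ is $(\lambda-L)^{-1}$ for large $\lambda$, and for all $\lambda>0$ if $T$ is bounded. Euler's formula $T(t)y=\lim_k(I-\frac tkL)^{-k}y$ holds [8, II.1.3, II.1.10, III.5.5].

**(F3)** (Hille–Yosida.) A densely defined operator $L$ generates a $C_0$-semigroup if $(0,\infty)\subset\rho(L)$ and $\sup_{\lambda>0,\,k\ge1}\|\lambda^k(\lambda-L)^{-k}\|<\infty$ [8, II.3.8].

**(F4)** A continuous, polynomially bounded function from $[0,\infty)$ to a Banach space is determined by its Laplace transform [4, §1.7].

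In a state space, (F3) takes the following known form (see [16, §3.3]).

**Lemma 1.** *Let $L$ be a densely defined operator on an abstract state space $Y$ with mass $\Psi$. Suppose that $\Psi(Ly)\le0$ on $D(L)_+$, and that $\lambda-L:D(L)\to Y$ is bijective with positive inverse for every $\lambda>0$. Then $L$ generates a substochastic semigroup.*

*Proof.* Put $P=\lambda(\lambda-L)^{-1}$. For $y\ge0$ we have $Py\ge0$ and
$$\|Py\|=\Psi(y)+\Psi(L(\lambda-L)^{-1}y)\le\|y\|.$$
So the powers of $P$ do not increase the norm on $Y_+$, and by (F1) they are bounded uniformly in the exponent and in $\lambda$. By (F3), $L$ generates a semigroup. It is substochastic by Euler's formula. ∎

## 4. Proof of Theorem A

**The terms.** Fix $N\ge0$. With the sum norm and the product cone, $X^{N+1}$ is an abstract state space. On the dense domain $D(A)^{N+1}$ define
$$L(x_0,\dots,x_N)=(Ax_0,\ Ax_1+Bx_0,\ \dots,\ Ax_N+Bx_{N-1}).$$
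For $x\in D(L)_+$ the mass of $Lx$ is $-\sum_{n=0}^Na(x_n)-\|Bx_N\|\le0$. By forward substitution, $(\lambda-L)x=y$ has the unique solution
$$x_n=\sum_{k=0}^nRJ^{n-k}y_k,$$
which is positive when $y$ is. By Lemma 1, $L$ generates a substochastic semigroup $T$.

The $(n,k)$ entry of $T$ has Laplace transform $RJ^{n-k}$ if $n\ge k$, and $0$ otherwise. By (F4), $T(t)$ is lower triangular, and its $(n,k)$ entry depends only on $n-k$, and not on $N$. Call this entry $V_{n-k}(t)$. The $V_n$ are positive, bounded and strongly continuous, $V_0=U$, and
$$\int_0^\infty e^{-\lambda t}V_n(t)u\,dt=RJ^nu\qquad(u\in X).\tag{7}$$
Apply substochasticity, the semigroup law and (F2) to the $T$-orbit of $(u,0,\dots,0)$. Since $N$ is arbitrary, the first two give
$$\sum_{n\ge0}\|V_n(t)u\|\le\|u\|\qquad(u\in X_+),\tag{8}$$
$$V_n(t+s)=\sum_{j+k=n}V_j(t)V_k(s).\tag{9}$$
The third gives $S_n(t)u\in D(A)$ for all $u\in X$, and
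$$V_0(t)u-u=AS_0(t)u,\qquad V_n(t)u=AS_n(t)u+BS_{n-1}(t)u\quad(n\ge1).\tag{10}$$

To verify (1), note that $(\lambda-A-B)R=I-J$. Applying $\Psi$ gives $\|u\|-\|Ju\|=\lambda\|Ru\|+a(Ru)\ge0$ for $u\ge0$, so $J$ is bounded by (F1). For $v\in D(A)$, the function $BU(s)v=JU(s)(\lambda-A)v$ is therefore bounded and continuous, and its Laplace transform at $\lambda$ is $Jv$. By (7) and Fubini's theorem, both sides of the recursion (1) have transform $RJ^{n+1}v$. They agree by (F4). The sequence satisfying (1) is unique because $D(A)$ is dense.

**The sum.** By (8), the series $V(t)u:=\sum_nV_n(t)u$ converges absolutely for every $u\in X$. The operator $V(t)$ is positive and does not increase the norm on $X_+$. For $u\ge0$, two applications of (8) give $\sum_{j,k}\|V_j(t)V_k(s)u\|\le\|u\|$. We may therefore sum (9) over $n$ to obtain $V(t+s)=V(t)V(s)$. Also by (8),
$$\|V(t)u-U(t)u\|\le\|u\|-\|U(t)u\|\qquad(u\ge0).$$
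Hence $V(0)=I$ and $V$ is strongly continuous at $0$. So $V$ is a substochastic $C_0$-semigroup. Let $G$ be its generator.

By (8) and dominated convergence we may sum (7) and (1) over $n$. This gives the resolvent series in (2) and Duhamel's formula.

**Extension and minimality.** The resolvent series telescopes to give
$$Q_\lambda(\lambda-A-B)R=Q_\lambda(I-J)=R.$$
Since $R$ maps onto $D(A)$, this says that $G$ extends $A+B$. Similarly,
$$(\lambda-A-B)\sum_{k=0}^nRJ^ku=u-J^{n+1}u.\tag{11}$$
Suppose that $G'\supset A+B$ generates a positive semigroup $W$. For large $\lambda$ and $u\ge0$, apply the positive operator $(\lambda-G')^{-1}$ to (11). This gives $\sum_{k\le n}RJ^ku\le(\lambda-G')^{-1}u$. Thus $0\le Q_\lambda\le(\lambda-G')^{-1}$, and Euler's formula gives $V(t)\le W(t)$. ∎

## 5. Proof of Theorem B

We store the mass removed by $a$ in an extra coordinate. Let $\tilde X=X\times\mathbb R$, with norm $\|u\|+|c|$, cone $X_+\times[0,\infty)$ and mass $\tilde\Psi(u,c)=\Psi(u)+c$. On $D(A)\times\mathbb R$ put
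$$\tilde A(v,c)=(Av,0),\qquad\tilde B(v,c)=(Bv,a(v)).$$
Then $\tilde A$ generates the substochastic semigroup $(u,c)\mapsto(U(t)u,c)$, the operator $\tilde B$ is positive, and $\tilde\Psi\circ(\tilde A+\tilde B)=0$. So (H) holds, and all of Section 4 applies to this pair. We mark the resulting objects with a tilde and compute the generator $\tilde G$ from each of the two series in (2).

**From the resolvent series.** We have $\tilde R(u,c)=(Ru,c/\lambda)$ and $\tilde J(u,c)=(Ju,a(Ru))$. Hence
$$\tilde R\tilde J^n(u,c)=\bigl(RJ^nu,\ \lambda^{-1}a(RJ^{n-1}u)\bigr)\qquad(n\ge1).$$
By (2) in $\tilde X$, the series (3) converges, and
$$\tilde Q_\lambda(u,c)=\bigl(Q_\lambda u,\ \lambda^{-1}[c+\bar a_\lambda(Q_\lambda u)]\bigr).\tag{12}$$
The range of this operator is $D(\tilde G)=D(G)\times\mathbb R$. The identity $\tilde G\tilde Q_\lambda=\lambda\tilde Q_\lambda-I$ gives
$$\tilde G(v,c)=(Gv,\ \bar a_\lambda(v))\qquad(v\in D(G),\ c\in\mathbb R).\tag{13}$$
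The left side does not involve $\lambda$, so $\ell:=\bar a_\lambda$ is independent of $\lambda$. It extends $a$ because $\tilde G$ extends $\tilde A+\tilde B$.

**From the Dyson–Phillips series.** Let $u\in X$. The first coordinate of $\tilde V_n(t)(u,0)$ has Laplace transform $RJ^nu$, so it equals $V_n(t)u$. The second coordinate is $0$ for $n=0$. For $n\ge1$ it is $a(S_{n-1}(t)u)$, by (10) in $\tilde X$. Summing over $n$ gives
$$\tilde V(t)(u,0)=\Bigl(V(t)u,\ \sum_{n\ge0}a(S_n(t)u)\Bigr),\tag{14}$$
and in particular the scalar series converges.

If $u=v\in D(G)$, then $(v,0)\in D(\tilde G)$. So (14) is differentiable at $t=0$, with derivative $\tilde G(v,0)=(Gv,\ell(v))$. **The second coordinate of this statement is exactly that the limit (4) exists and equals $\ell(v)$.** Likewise, (5) is the second coordinate of the identity
$$\tilde V(t)(u,0)-(u,0)=\tilde G\int_0^t\tilde V(s)(u,0)\,ds.$$

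**The bounds.** Let $v\in D(G)_+$. Then $\ell(v)\ge0$ by (4). Since $\tilde V$ is substochastic, $\ell(v)-a_0(v)=\tilde\Psi(\tilde G(v,0))\le0$. In particular, for $u\ge0$,
$$0\le\ell(Q_1u)\le a_0(Q_1u)=\|u\|-\|Q_1u\|\le\|u\|.$$
For arbitrary $v\in D(G)$, write $v-Gv=u_1-u_2$ as in (F1). Then $\ell(v)=\ell(Q_1u_1)-\ell(Q_1u_2)$ is a difference of two numbers in $[0,M\|v-Gv\|]$. ∎

## 6. Proof of Theorem C

By Theorem B, $\delta=a_0-\ell$ is continuous in the graph norm of $G$ and vanishes on $D(A)$. It therefore vanishes on $D(K)$.

**Lemma 2.** *Let $v\in D(G)$, $v_n\in D(A)$ and $r_n\in X_+$ satisfy*
$$v_n\to v,\qquad a(v_n)\to\ell(v),\qquad(A+B)v_n-r_n\to Gv.$$
*Then $\|r_n\|\to\delta(v)$, and the following are equivalent:*

- (a) $\delta(v)=0$;
- (b) $\|r_n\|\to0$;
- (c) *$\{r_n\}_n$ is relatively weakly compact;*
- (d) $v\in D(K)$.

*Proof.* Applying $-\Psi$ to the third limit gives $a(v_n)+\|r_n\|\to a_0(v)$, so $\|r_n\|\to\delta(v)$. Thus (a)⇒(b), and (b)⇒(c) is clear.

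Under (c), the sequence $(r_n)$ has a weak cluster point $r$. Then $(v,Gv+r)$ is a weak cluster point of the pairs $(v_n,(A+B)v_n)$. These pairs lie in the graph of $K$, which is a closed subspace of $X\times X$ and hence weakly closed. This gives (d). Finally, (d)⇒(a) because $\delta$ vanishes on $D(K)$. ∎

Fix $u\in X_+$ and $\lambda>0$. We apply the lemma twice.

**The resolvent criteria.** Take
$$v=Q_\lambda u,\qquad v_n=\sum_{k=0}^nRJ^ku,\qquad r_n=J^{n+1}u.$$
The first two hypotheses are (2) and (3). By (11),
$$(A+B)v_n-r_n=\lambda v_n-u\to\lambda v-u=Gv.$$
So $\|J^nu\|\to\delta(Q_\lambda u)$, and (ii)–(v) are equivalent.

**The Dyson–Phillips criteria.** Fix $t\ge0$ and take
$$v=S(t)u,\qquad v_n=\sum_{k=0}^nS_k(t)u,\qquad r_n=BS_n(t)u.$$
The first hypothesis follows from (2), (8) and dominated convergence, and the second is (5). Summing (10) gives
$$(A+B)v_n-r_n=\sum_{k=0}^nV_k(t)u-u\to V(t)u-u=Gv.$$
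Here $a_0(v)=\|u\|-\|V(t)u\|$, so $\delta(v)=d_u(t)$. Hence $\|BS_n(t)u\|\to d_u(t)$, and (i), (vi), (vii) and (viii) are equivalent.

**The link between them.** By (14) and (5),
$$\tilde\Psi\bigl(\tilde V(t)(u,0)\bigr)=\|u\|-d_u(t).$$
So $d_u$ is continuous and nonnegative. Taking Laplace transforms and using (12),
$$\lambda\int_0^\infty e^{-\lambda t}d_u(t)\,dt=\|u\|-\lambda\|Q_\lambda u\|-\ell(Q_\lambda u)=\delta(Q_\lambda u).$$
This completes (6). The integral vanishes exactly when $d_u\equiv0$, so (i)⇔(ii).

Finally, $D(G)=Q_\lambda X_+-Q_\lambda X_+$. Thus (ii) holds for all $u\ge0$ exactly when $\ell=a_0$, and (v) holds for all $u\ge0$ exactly when $G=K$. ∎

## References

1. L. Arlotti, B. Lods, M. Mokhtar-Kharroubi, *On perturbed substochastic semigroups in abstract state spaces*, Z. Anal. Anwend. 30 (2011), 457–495; arXiv:0906.2685.
2. L. Arlotti, B. Lods, M. Mokhtar-Kharroubi, *Non-autonomous honesty theory in abstract state spaces with applications to linear kinetic equations*, arXiv:1303.7100.
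3. L. Arlotti, B. Lods, *Transport semigroup associated to positive boundary conditions of unit norm: a Dyson–Phillips approach*, arXiv:1311.0971.
4. W. Arendt, C. J. K. Batty, M. Hieber, F. Neubrander, *Vector-valued Laplace Transforms and Cauchy Problems*, Birkhäuser, 2001.
5. J. Banasiak, L. Arlotti, *Perturbations of Positive Semigroups with Applications*, Springer, 2006.
6. C. J. K. Batty, D. W. Robinson, *Positive one-parameter semigroups on ordered Banach spaces*, Acta Appl. Math. 2 (1984), 221–296.
7. E. B. Davies, *Quantum dynamical semigroups and the neutron diffusion equation*, Rep. Math. Phys. 11 (1977), 169–188.
8. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
9. W. Feller, *On the integro-differential equations of purely discontinuous Markoff processes*, Trans. Amer. Math. Soc. 48 (1940), 488–515.
10. T. Kato, *On the semi-groups generated by Kolmogoroff's differential equations*, J. Math. Soc. Japan 6 (1954), 1–15.
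11. M. Mokhtar-Kharroubi, *On perturbed positive semigroups on the Banach space of trace class operators*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 11 (2008), 405–425.
12. M. Mokhtar-Kharroubi, J. Voigt, *On honesty of perturbed substochastic $C_0$-semigroups in $L^1$-spaces*, J. Operator Theory 64 (2010), 131–147.
13. H. R. Thieme, J. Voigt, *Stochastic semigroups: their construction by perturbation and approximation*, in Positivity IV: Theory and Applications, TU Dresden, 2006, 135–146.
14. C. F. Van Loan, *Computing integrals involving the matrix exponential*, IEEE Trans. Automat. Control 23 (1978), 395–404.
15. J. Voigt, *On substochastic $C_0$-semigroups and their generators*, Transport Theory Statist. Phys. 16 (1987), 453–466.
16. C. P. Wong, *New approaches to honesty theory and applications in quantum dynamical semigroups*, J. Operator Theory 75 (2016), 443–474; arXiv:1507.06880.
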